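# Hilbert schemes of Kleinian orbifolds as quiver varieties: a proof by frames

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertsch and Wye identified the Hilbert scheme of points on a crepant partial resolution of a Kleinian singularity, and that on its canonical stack, with two Nakajima quiver varieties related by variation of GIT. We give a short proof of their theorem. The main idea is to choose global sections that trivialise the tautological bundles along a given finite subscheme. Stability then becomes a dimension count, and a matrix formula recovers the subscheme from its quiver representation. The proof uses no derived categories, no wall-and-chamber theory and no previously known case of the theorem.

## 1. Introduction

### 1.1. The theorem

We work over $\mathbb C$, and "point" means closed point. Fix $n\ge1$ and a finite subgroup $\Gamma\subset \mathrm{SL}_2$. Let $\rho_i$ $(i\in I)$ be its irreducible representations, with $\rho_0$ trivial, and put $\delta_i=\dim\rho_i$. Let $R=\mathbb C[u,v]^\Gamma$, and let $S\to\operatorname{Spec}R$ be the minimal resolution, with exceptional curves $E_i$ $(i\neq0)$.

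Fix $K\subseteq I\setminus\{0\}$ and put $J=I\setminus K$. Let $h\colon S\to X=S_K$ contract the curves $E_k$ with $k\in K$. Let $\epsilon\colon\mathcal X=\mathscr S_K\to X$ be the canonical smooth stack. Over the completion of $X$ at a point $x$, the map $\epsilon$ is
$$[\operatorname{Spec}A/\Gamma_x]\to\operatorname{Spec}A^{\Gamma_x},\qquad A=\mathbb C[[u,v]],\quad \Gamma_x\subset\mathrm{SL}_2\text{ finite}.$$
Locally $\epsilon_*$ takes invariants under a finite group. It is therefore exact, preserves flatness and commutes with base change.

**Hilbert schemes.** Put $H=\operatorname{Hilb}^n(X)_{\rm red}$. Let $\mathcal H=\operatorname{Hilb}^n(\mathcal X)$ be the open and closed subscheme of $\operatorname{Hilb}(\mathcal X)$ parametrising the finite substacks $\mathcal Z$ whose ring at each $x$ is $l_x$ times the regular representation of $\Gamma_x$, with $\sum l_x=n$. Each such $\mathcal Z$ gives a length $n$ subscheme $Z\subset X$, defined by $\mathcal O_Z=\epsilon_*\mathcal O_{\mathcal Z}$. We also write $\mathcal O_Z$ for its ring of functions.

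**Quiver varieties.** Let $\Pi$ be the preprojective algebra of the McKay quiver, with vertex idempotents $e_i$. Let $\bar\Pi$ be the framed preprojective algebra, which has an extra vertex $\infty$ and arrows $b\colon\infty\to0$ and $b^*\colon0\to\infty$. Let $Y$ be its scheme of representations of dimension $(1,n\delta)$, acted on by $G=\prod_{i\in I}\mathrm{GL}(n\delta_i)$.

For $\vartheta\in\mathbb Q^I$ put $\vartheta_\infty=-n\vartheta(\delta)$. A module is semistable (resp. stable) if $\vartheta(\dim N)\ge0$ (resp. $>0$) for all proper nonzero submodules $N$. The quiver variety
$$\mathfrak M_\vartheta=\mathfrak M_\vartheta(n\delta,\Lambda_0)=Y/\!\!/_\vartheta G$$
parametrises semistable modules, two being identified when they have the same stable factors [Ki]. We consider parameters satisfying
$$\vartheta(\delta|_J)>0,\qquad \vartheta_j>(n-1)\vartheta(\delta)\quad(j\in J\setminus\{0\}).\tag{1}$$
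Those with $\vartheta_k>0$ for all $k\in K$ form the cone $C_K$ of [CW, BW]. Those with $\vartheta_k=0$ for all $k\in K$ form the relative interior of their cone $\sigma_K$.

**The modules.** Let $\mathcal V=\bigoplus\mathcal V_i$ be the tautological bundle on $S$, so that $\operatorname{End}\mathcal V=\Pi$. Then $\Pi$ acts on
$$\mathcal T=h_*\mathcal V,\qquad \mathcal W=(\epsilon^*\mathcal T)^{\vee\vee},\qquad V(\mathcal Z)=H^0(\mathcal W\otimes\mathcal O_{\mathcal Z}).$$
Subscripts denote components at vertices; in particular $V_0(\mathcal Z)=\mathcal O_Z$. Make $\bar V(\mathcal Z)=\mathbb C\oplus V(\mathcal Z)$ a $\bar\Pi$-module by setting $b(1)=1\in\mathcal O_Z$ and $b^*=0$.

The *corner* of a $\bar\Pi$-module $N$ is the $e\bar\Pi e$-module $eN$, where $e=e_\infty+\sum_{j\in J}e_j$. By Lemma 1(b) below and the projection formula, the corner of $\bar V(\mathcal Z)$ is
$$\bar V_J(Z)=\mathbb C\oplus\bigoplus_{j\in J}H^0(\mathcal T_j\otimes\mathcal O_Z).$$

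**Theorem** (Bertsch–Wye [BW, Theorem 3]). *Let $\theta\in C_K$ and let $\theta'$ lie in the relative interior of $\sigma_K$. There is a commutative square*
$$\begin{array}{ccc}
\mathcal H&\xrightarrow{\ \ \nu\ \ }&\mathfrak M_\theta\\
{\scriptstyle\epsilon_*}\big\downarrow&&\big\downarrow{\scriptstyle\pi}\\
H&\xrightarrow{\ \ \nu_J\ \ }&\mathfrak M_{\theta'}
\end{array}$$
*whose horizontal maps are isomorphisms and whose vertical maps are projective resolutions of singularities. Here $\pi$ is variation of GIT, $\nu(\mathcal Z)=[\bar V(\mathcal Z)]$, and $\nu_J(Z)$ is the unique point whose representatives have corner $\bar V_J(Z)$.*

These are the maps of [BW]. Their Morita equivalence from $h_*\mathcal End(\mathcal V)$-modules to sheaves on $\mathcal X$ is tensor product with $\mathcal W^\vee$. Its inverse is therefore its right adjoint $\epsilon_*(\mathcal W\otimes-)$, and taking global sections gives $\nu$. The corner $\bar V_J(Z)$ is given by their functor $\operatorname{Hom}(\mathcal T_J^\vee,-)$. As in [BW], the Hilbert scheme of $X$ carries its reduced structure.

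### 1.2. Previous work and what is new

The case $K=\emptyset$ is due to Kuznetsov [Ku], and independently to Haiman and Nakajima. For $X=\mathbb A^2/\Gamma$, the bottom isomorphism is due to Craw, Gammelgaard, Gyenge and Szendrői [CGGS], with a gap repaired by Craw and Yamagishi [CY]. Craw and Wye [CW] showed that a bottom isomorphism exists for every $K$. To my knowledge, [BW] contains the only previous proof of the full theorem.

What is new here is the proof. It makes three replacements.

| Used in [BW] | Used here instead |
|---|---|
| Derived equivalences, a Morita equivalence built by étale descent, the moduli description of $X$, induction on the length of $Z$, and the chamber structure of [BC] | One matrix formula, (2), which gives reconstruction and stability for all $\theta,\theta'$ at once |
| Zheng's irreducibility theorem [Z] and the main theorem of [CGGS] | A character computation (Lemma 3) |
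| Moduli spaces of cornered modules, the closed immersion of [CY], and normality of quiver varieties | A trace formula, (3), and an explicit inverse to $\nu_J$ |

Several ideas come from earlier work. The tautological modules, and the plan of bounding the dimensions of their submodules, come from [Ku, BW]. Corners, and the use of positivity of the Cartan form to prove surjectivity, come from [CGGS]. The use of (C) below follows [CY]. Our frames are the standard charts of the Grassmannian maps defined by tautological bundles; compare [CIK].

### 1.3. Results used

We use the following general facts, all of which also underlie the earlier proof.

**(A) The classical McKay correspondence** [GV, AV, E]; see also [KV] and [VdB, §3.5]. The bundle $\mathcal V_i$ is globally generated of rank $\delta_i$, and
$$\mathcal V_0=\mathcal O_S,\quad H^0(\mathcal V_i)=(\mathbb C[u,v]\otimes\rho_i^\vee)^\Gamma,\quad H^1(\mathcal V_i^\vee)=0,\quad \operatorname{End}\mathcal V=\Pi.$$
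The degree of $\mathcal V_i$ on $E_l$ is $1$ if $i=l$ and $0$ otherwise. After base change to $A^\Gamma$, every globally generated vector bundle $\mathcal F$ with $H^1(\mathcal F^\vee)=0$ is a direct sum of tautological bundles.

**(B) Quiver varieties.** The variety $\mathfrak M_\vartheta$ is irreducible [BS, Theorem 1.2]. Its stable locus is open and, if nonempty, smooth of dimension $2n$ [N, BS]. The scheme $Y$ is reduced [GG, Theorem 3.3.3]. This last fact serves only to identify the GIT scheme structure with the reduced one.

**(C) Invariants of quivers** [Lu, Theorem 1.3]. Let $G_K=\prod_{k\in K}\mathrm{GL}(n\delta_k)$. The algebra $\mathbb C[Y]^{G_K}$ is generated by the matrix entries of paths with both ends outside $K$ and the traces of cycles lying within $K$.

**(D) Hilbert schemes.** Hilbert schemes of points on smooth surfaces are smooth [F], and Hilbert–Chow morphisms are proper. For a separated Deligne–Mumford quotient stack with quasi-projective coarse space, the Hilbert scheme with fixed Hilbert polynomial is quasi-projective [OS, Theorem 4.4].

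## 2. Tautological bundles and frames

Both $S$ and $X$ are proper over $\operatorname{Spec}R$ with fibres of dimension at most one. Hence $H^2$ vanishes for coherent sheaves on either surface.

**Lemma 1.**

(a) *$\mathcal W$ is a vector bundle, and $\epsilon_*\mathcal W=\mathcal T$.*

(b) *For $j\in J$, the sheaf $\mathcal T_j$ is a vector bundle, with $h^*\mathcal T_j=\mathcal V_j$ and $\epsilon^*\mathcal T_j=\mathcal W_j$.*

(c) *The exact functor $\Phi=\epsilon_*(\mathcal W\otimes-)$ kills no nonzero coherent sheaf.*

*Proof.* By the Leray spectral sequence, $H^1(\mathcal V^\vee)=0$ surjects onto the sections of the finitely supported sheaf $R^1h_*\mathcal V^\vee$. This sheaf therefore vanishes. So (A), applied to $\Gamma_x$, shows that over $\widehat{\mathcal O}_{X,x}$ each $\mathcal V_i$ is a sum of tautological bundles of $\Gamma_x$.

It follows that $\widehat{\mathcal T}_{i,x}=(A\otimes W_{i,x})^{\Gamma_x}$ for some representation $W_{i,x}$. Since $\Gamma_x$ acts freely on the punctured spectrum of $A$, the reflexive hull of the pullback to $A$ is $A\otimes W_{i,x}$. This proves (a).

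For $j\in J$, the bundle $\mathcal V_j$ has degree zero on all curves over $x$, so only trivial summands occur. This proves (b).

The whole bundle $\mathcal V$ has a trivial summand and has positive degree on every curve over $x$. Hence every irreducible representation of $\Gamma_x$ occurs in $\bigoplus_iW_{i,x}$, and $\Phi$ kills no simple sheaf. Every nonzero coherent sheaf has a simple quotient, which proves (c). ∎

*Remark.* This also shows why (D) applies to $\mathcal H$. Stabilisers act faithfully on $\mathcal W$, so $\mathcal X$ is a quotient stack. For $k\in K$, the representation $W_{k,x}$ is trivial unless $E_k$ lies over $x$. In that case its only nontrivial summand is the dual of the irreducible attached to $E_k$. The condition defining $\mathcal H$ is thus equivalent to $\dim H^0(\mathcal E|_{\mathcal Z})=n\operatorname{rk}\mathcal E$ for all vector bundles $\mathcal E$, which fixes the Hilbert polynomial.

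A *frame* $P$ is a choice, for each $j\in J$, of elements
$$p_{j1},\dots,p_{j\delta_j}\in e_j\Pi e_0=H^0(\mathcal T_j).$$
Let $U_P\subseteq X$ be the open set on which these form a basis of $\mathcal T_j$ for every $j\in J$. On $U_P$, each $p\in e_j\Pi e_0$ is uniquely $\sum_ac_ap_{ja}$ with $c_a\in\mathcal O(U_P)$. We call the $c_a$ the *coordinates* of $p$.

**Lemma 2.** *Every finite subset of $X$ lies in some $U_P$. Each $U_P$ is affine. The coordinates of the elements of $e_j\Pi e_0$ $(j\in J)$ generate $\mathcal O(U_P)$ as a $\mathbb C$-algebra, and $H^0(U_P,\mathcal T)=\mathcal O(U_P)\cdot\Pi e_0$.*

*Proof.* The bundles $\mathcal V_j=h^*\mathcal T_j$ are globally generated, so general sections give bases at finitely many prescribed points. This is the first claim.

We next recall a standard fact (compare [Li, §7]): for globally generated bundles $\mathcal F,\mathcal G$ on $S$, the map
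$$H^0(\mathcal F)\otimes H^0(\mathcal G)\to H^0(\mathcal F\otimes\mathcal G)$$
is surjective. To see this, use $R$-module generators of $H^0(\mathcal F)$ to form $0\to\mathcal N\to\mathcal O_S^r\to\mathcal F\to0$. Since $H^1(\mathcal O_S)=0$, we have $H^1(\mathcal N)=0$. Now $\mathcal N\otimes\mathcal G$ is a quotient of a sum of copies of $\mathcal N$, and $H^1$ is right exact. So $H^1(\mathcal N\otimes\mathcal G)=0$, and the fact follows.

The line bundle $L=\bigotimes_{j\in J}\det\mathcal T_j$ has positive degree on every complete curve in $X$, so it is ample. The frame gives a section $\det P$ of $L$ with nonvanishing locus $U_P$. Hence $U_P$ is affine, and every section of $\mathcal T_i$ on $U_P$ has the form $s/(\det P)^m$ with $s\in H^0(\mathcal V_i\otimes h^*L^m)$.

The bundle $h^*L$ is a direct summand of $\bigotimes_{j\in J}\mathcal V_j^{\otimes\delta_j}$. By the fact above, $s$ is a sum of products $p\cdot\det P^{(1)}\cdots\det P^{(m)}$, where $p\in e_i\Pi e_0$ and the $P^{(l)}$ are frames. Each ratio $\det P^{(l)}/\det P$ is a polynomial in coordinates. Thus
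$$H^0(U_P,\mathcal T_i)=B\cdot e_i\Pi e_0\qquad(i\in I),$$
where $B$ is the algebra generated by the coordinates. Finally, every $r\in R=e_0\Pi e_0$ is the coordinate of $rp_{01}$. Taking $i=0$ therefore gives $B=\mathcal O(U_P)$. ∎

On any $\Pi$-module $V$, a frame defines linear maps
$$P_j\colon V_0^{\oplus\delta_j}\to V_j,\qquad (w_a)\mapsto\sum_ap_{ja}w_a\qquad(j\in J).$$
Suppose that $V_j=H^0(\mathcal T_j\otimes\mathcal O_Z)$ for $j\in J$. Then all the $P_j$ are invertible if and only if $Z\subset U_P$. In that case, if $p\in e_j\Pi e_0$ has coordinates $c_a$, we have
$$P_j^{-1}(pw)=(c_1w,\dots,c_{\delta_j}w)\qquad(w\in V_0=\mathcal O_Z).\tag{2}$$
By Lemma 2, this expresses the entire $\mathcal O(U_P)$-module structure of $\mathcal O_Z$ in terms of the quiver representation.

## 3. The map between the Hilbert schemes

**Lemma 3.** *Let $\Delta\subset\mathrm{SL}_2$ be finite, and let $\mathfrak b\subset A^\Delta$ be an ideal of finite colength $l\ge1$. There is a $\Delta$-stable ideal $\mathfrak a\subset A$ such that $\mathfrak a^\Delta=\mathfrak b$ and $A/\mathfrak a$ is $l$ times the regular representation.*

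*Proof.* Consider the $\Delta$-stable ideals $\mathfrak a$ with $\mathfrak a^\Delta=\mathfrak b$. One is $\mathfrak bA$. All of them contain it, so they have finite colength. In the representation ring write
$$\beta=[A/\mathfrak a]-l[\mathbb C\Delta]=\sum_\rho\beta_\rho\,\rho,$$
and note that $\beta_{\rm triv}=0$. Choose $\mathfrak a$ to minimise $\sum|\beta_\rho|$, and suppose that $\beta\ne0$.

Let $\mathfrak m=(u,v)$, and let $\chi$ be the character of $\mathfrak m/\mathfrak m^2$, a representation with trivial determinant. The Koszul complex of $u,v$ on $A/\mathfrak a$ has homology $\mathbb C$, $\mathfrak a/\mathfrak m\mathfrak a$ and the socle $\operatorname{soc}(A/\mathfrak a)$. Hence
$$1-[\mathfrak a/\mathfrak m\mathfrak a]+[\operatorname{soc}(A/\mathfrak a)]=(2-\chi)[A/\mathfrak a]=(2-\chi)\beta .$$
Pairing with $\beta$ gives
$$\langle\operatorname{soc}(A/\mathfrak a),\beta\rangle-\langle\mathfrak a/\mathfrak m\mathfrak a,\beta\rangle=\frac1{|\Delta|}\sum_{g\in\Delta}(2-\chi(g))\,|\beta(g)|^2>0.$$
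The sum is positive because $\chi(g)<2$ for $g\ne1$, and a nonzero $\beta$ with $\beta_{\rm triv}=0$ cannot be supported at the identity. So one of two cases occurs.

- Some $\rho$ with $\beta_\rho>0$ occurs in the socle. Enlarge $\mathfrak a$ by one such copy of $\rho$.
- Some $\rho$ with $\beta_\rho<0$ occurs in $\mathfrak a/\mathfrak m\mathfrak a$. Replace $\mathfrak a$ by the kernel of an equivariant surjection $\mathfrak a\to\mathfrak a/\mathfrak m\mathfrak a\to\rho$.

In both cases $\rho$ is nontrivial, so $\mathfrak a^\Delta$ is unchanged, while $\sum|\beta_\rho|$ drops by one. This contradicts minimality. ∎

Let $H^\circ\subseteq H$ be the open set of subschemes that avoid the fibre of $X$ over the origin of $\operatorname{Spec}R$. It has dimension $2n$.

**Corollary 4.** *The scheme $\mathcal H$ is smooth. The morphism $\epsilon_*\colon\mathcal H\to H$ is proper, surjective, and an isomorphism over $H^\circ$.*

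*Proof.* To deform $\mathcal Z$ infinitesimally is to deform its $\Gamma_x$-stable ideal in $A$ at each point $x$ of its support. So $\mathcal H$ is formally locally a product of fixed loci $\operatorname{Hilb}^m(\mathbb A^2)^{\Gamma_x}$, which are smooth. In particular, pushforward of families defines a morphism to the reduced scheme $H$. It is clearly an isomorphism over $H^\circ$, and it is surjective by Lemma 3.

For properness, take a family $Z$ over a discrete valuation ring and a lift of its generic fibre to $\mathcal H$. The closure of this lift in $\epsilon^{-1}(Z)$ is flat and proper over the ring, so it extends the lift. Its pushforward is $Z$ because $H$ is separated. ∎

## 4. The module of a substack

**Proposition 5.** *Let $\mathcal Z\in\mathcal H$, and write $V=V(\mathcal Z)$ and $\bar V=\bar V(\mathcal Z)$.*

(a) *For $p\in\Pi$, let $t_p\in R$ be the trace of $p$ on the bundle $\mathcal W$. Then*
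$$\operatorname{tr}(p\mid V)=\operatorname{tr}(t_p\mid\mathcal O_Z).\tag{3}$$
*In particular, taking $p=e_i$ gives $\dim V_i=n\delta_i$.*

(b) *The isomorphism class of $\bar V_J(Z)$ determines $Z$, and that of $\bar V$ determines $\mathcal Z$.*

(c) *$\bar V$ is $\theta$-stable and $\theta'$-semistable. Every proper submodule on which $\theta'$ vanishes has zero corner.*

(d) *If $Z\in H^\circ$, then $\bar V$ is $\theta'$-stable.*

*Proof.* (a) Let $x_1+\dots+x_n$ be the cycle of $Z$, and let $\iota_a\colon\operatorname{Spec}\mathbb C\to\mathcal X$ lie over $x_a$. The sheaf $\iota_{a*}\mathbb C$ is the regular representation at $x_a$, so $\mathcal O_{\mathcal Z}$ has the same composition factors as $\bigoplus_a\iota_{a*}\mathbb C$. The functor $H^0(\mathcal W\otimes-)$ is exact on sheaves of finite length, and it sends $\iota_{a*}\mathbb C$ to the fibre $\iota_a^*\mathcal W$. Both sides of (3) thus equal $\sum_at_p(x_a)$.

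(b) Choose a frame with $Z\subset U_P$. As $U_P$ is affine and $\Phi$ is exact, the restriction map $q\colon H^0(U_P,\mathcal T)\to V$ is surjective. By Lemma 2 its source is spanned by products $cp$ with $c\in\mathcal O(U_P)$ and $p\in\Pi e_0$, and
$$q(cp)=p(c\cdot1)=c\cdot p(1).\tag{4}$$

An isomorphism of corners can be rescaled to preserve the vector $1=b(1)$. The corner determines the frames with $Z\subset U_P$, namely those for which all $P_j$ are invertible. By (2) it also determines the action of $\mathcal O(U_P)$ on $V_0$. The annihilator of $1$ is the ideal of $Z$.

By (4), the module $\bar V$ then determines $\ker q$. It therefore determines the subsheaf $\Phi(\mathcal I)\subseteq\mathcal T$, where $\mathcal I$ is the ideal of $\mathcal Z$. This in turn determines $\mathcal I$. Indeed, if $\Phi(\mathcal I)=\Phi(\mathcal I')$, then $\Phi$ kills $(\mathcal I+\mathcal I')/\mathcal I$ and $(\mathcal I+\mathcal I')/\mathcal I'$, so both vanish by Lemma 1(c).

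(c) Keep the frame $P$, and let $\vartheta$ be $\theta$ or $\theta'$. By (1), $\vartheta(\delta)>0$ and $\vartheta_j>0$ for $j\in J\setminus\{0\}$.

Let $M\subseteq V$ be a $\Pi$-submodule of dimension vector $m$. For $j\in J$, the map $P_j$ embeds $M_0^{\oplus\delta_j}$ in $M_j$, so $m_j\ge\delta_jm_0$. Hence every term in
$$\vartheta(m)=m_0\,\vartheta(\delta|_J)+\sum_{j\in J\setminus\{0\}}\vartheta_j\,(m_j-\delta_jm_0)+\sum_{k\in K}\vartheta_km_k\tag{5}$$
is nonnegative. Moreover, $\theta(m)=0$ forces $M=0$, and $\theta'(m)=0$ forces $M_j=0$ for all $j\in J$.

The remaining proper submodules of $\bar V$ have the form $\mathbb C\oplus M$ with $1\in M\ne V$. For these we make two observations.

- *We have $m_i\ge\delta_i$ for all $i$.* By (4), $V_i=\mathcal O_Z\cdot M_i$, so $n\delta_i\le nm_i$.
- *We have $m_j>\delta_jm_0$ for some $j\in J\setminus\{0\}$.* Otherwise $M_j=P_j(M_0^{\oplus\delta_j})$ for all $j\in J$. By (2), $M_0$ is then stable under all coordinates, so it is an ideal of $\mathcal O_Z$. It contains $1$, so $M_0=V_0$. But $V=\Pi V_0$ by (4), which contradicts $M\ne V$.

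Substituting these in (5) and using (1), we obtain
$$\vartheta(m)>\vartheta(\delta|_J)+(n-1)\vartheta(\delta)+\vartheta(\delta|_K)=n\vartheta(\delta)=-\vartheta_\infty .$$
So $\vartheta$ is positive on $\mathbb C\oplus M$.

(d) Since $\operatorname{Spec}R$ is affine, $e_0\Pi=H^0(\mathcal V^\vee)$ generates $\mathcal V^\vee$ away from the exceptional curves. So if $Z\in H^\circ$, no nonzero vector of $V$ is killed by $e_0\Pi$. Every nonzero submodule then has nonzero corner, and (c) gives stability. ∎

## 5. Proof of the theorem

One argument gives surjectivity in both rows.

**Lemma 6.** *Let $T$ be $\mathcal H$ or $H$. Let $\phi\colon T\to\mathfrak M_\vartheta$ be a morphism that sends each point, with associated subscheme $Z\subset X$, to the class of a module with corner $\bar V_J(Z)$. If $\phi$ is injective on points and its image contains a stable point, then $\phi$ is proper and bijective.*

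*Proof.* Choose $r_1,\dots,r_N\in R$ whose power sums generate the coordinate ring of $\operatorname{Sym}^n(\operatorname{Spec}R)$. The map $\tau=(\operatorname{tr}(r_a\mid\mathcal O_Z))_a$ is the composite of proper maps
$$T\to H\to\operatorname{Sym}^nX\to\operatorname{Sym}^n(\operatorname{Spec}R)\hookrightarrow\mathbb A^N .$$
Write each $r_a\in e_0\Pi e_0$ as a linear combination of cycles at $0$. Their traces define a morphism $\mathfrak M_\vartheta\to\mathbb A^N$ whose composite with $\phi$ is $\tau$. Hence $\phi$ is proper.

The image of $\phi$ is therefore closed, and it has dimension at least $\dim H^\circ=2n$. By (B), $\mathfrak M_\vartheta$ is irreducible of dimension $2n$. So $\phi$ is surjective. ∎

**Step 1: the top row.** Applied to the universal substack, the construction of $\bar V(\mathcal Z)$ gives a flat family of modules over $\mathcal H$. By Proposition 5, it defines a morphism $\nu\colon\mathcal H\to\mathfrak M_\theta$ that is injective on points and lands in the stable locus.

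By Lemma 6, $\nu$ is proper and bijective. In particular every point of $\mathfrak M_\theta$ is stable, so $\mathfrak M_\theta$ is smooth. A proper bijection of smooth complex varieties is an isomorphism, by Zariski's main theorem. So $\nu$ is an isomorphism.

Every $\theta$-semistable module is thus some $\bar V(\mathcal Z)$, and so is $\theta'$-semistable. This inclusion of semistable loci induces the variation of GIT morphism $\pi$. It is projective because both quotients are projective over $Y/\!\!/G$.

**Step 2: construction of $\nu_J$.** Let $Y^{ss}$ be the $\theta'$-semistable locus. Since $\theta'$ vanishes on $K$, the semi-invariants defining $\mathfrak M_{\theta'}$ are $G_K$-invariant. The quotient map therefore factors as
$$Y^{ss}\to Y'\to\mathfrak M_{\theta'},$$
where $Y'\subseteq Y/\!\!/G_K$ is the open set on which those of positive degree do not all vanish. Embed $Y/\!\!/G_K$ in an affine space $\mathbb A^d$ using finitely many of the generators in (C).

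Let $\Omega\subseteq H$ be an open set on which the vector bundles with fibres $H^0(\mathcal T_j\otimes\mathcal O_Z)$, $j\in J$, have been trivialised. The value of each generator on $\bar V(\mathcal Z)$ is a regular function of $Z\in\Omega$. For matrix entries, this holds because they involve only the corner. For traces, it is formula (3).

These functions define a morphism $\Omega\to\mathbb A^d$. Every point $Z$ lifts to some $\mathcal Z$ by Corollary 4, and $\bar V(\mathcal Z)$ is $\theta'$-semistable. So all points of $\Omega$ map into $Y'$. As $\Omega$ is reduced, the morphism factors through $Y'$.

The composite $\Omega\to\mathfrak M_{\theta'}$ sends $Z$ to $\pi\nu(\mathcal Z)$ for every lift $\mathcal Z$, whatever the trivialisations. These maps therefore glue to a morphism $\nu_J\colon H\to\mathfrak M_{\theta'}$ with $\nu_J\circ\epsilon_*=\pi\circ\nu$.

**Step 3: $\nu_J$ is bijective.** By Proposition 5(c), exactly one $\theta'$-stable factor of $\bar V(\mathcal Z)$ has nonzero corner. Taking corners is exact, so every module with the same stable factors has corner isomorphic to $\bar V_J(Z)$. By Proposition 5(b), $\nu_J$ is injective on points. By Proposition 5(d) and Lemma 6, it is bijective. This also proves the description of $\nu_J(Z)$ in the theorem.

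**Step 4: the inverse of $\nu_J$ is regular.** By Step 3, each point $y\in Y^{ss}$ has corner $\bar V_J(Z_y)$ for a unique $Z_y\in H$. In particular $b^*=0$ on $Y^{ss}$, so $\Pi$ acts on the unframed part of each module.

For a frame $P$, let $Y_P\subseteq Y^{ss}$ be the open set where all $P_j$ are invertible, that is, where $Z_y\subset U_P$. These sets cover $Y^{ss}$. By (2), each coordinate acts on $V_0=\mathbb C^n\cong\mathcal O_{Z_y}$ by a matrix that is regular in $y\in Y_P$. By Lemma 2, the same holds for every element of $\mathcal O(U_P)$.

Since $Y_P$ is reduced, these matrices make $\mathcal O_{Y_P}^{\,n}$ a module over $\mathcal O(U_P)\otimes\mathcal O_{Y_P}$. The section $b(1)$ generates this module, because it generates every fibre. So the module is the structure sheaf of a finite flat family of subschemes of $U_P$, with fibres $Z_y$.

Hence $y\mapsto Z_y$ is a morphism $Y^{ss}\to H$. It is $G$-invariant, so it descends to $\mathfrak M_{\theta'}$. The result is inverse to $\nu_J$ on points. Both schemes are reduced and separated, so it is the inverse morphism.

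**Step 5: the vertical maps.** By (B) and the two isomorphisms, all four schemes are irreducible, and the two in the top row are smooth. The square identifies $\epsilon_*$ with $\pi$. The first is birational by Corollary 4, and the second is projective by Step 1. So both are projective resolutions of singularities. ∎
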